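\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}{Question}
\newcommand{\mim}{\operatorname{mim}}
\newcommand{\ov}{\overline}

\title{Logarithmic boolean-width without recognition algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmonte and Vatshelle proved that decompositions of boolean-width $O(\log n)$ can be found in polynomial time for trapezoid, circular permutation, convex, Dilworth $k$ and circular arc graphs, for complements of $k$-degenerate graphs, and for circular $k$-trapezoid graphs given with a model. They deduced that all vertex partitioning problems of Telle and Proskurowski are polynomial on these classes. The known proofs obtain a geometric model from a separate recognition algorithm for each geometric class. We give a short, self-contained proof that uses no recognition algorithm. It rests on one rule: split a set of vertices by the neighbourhood of any outside vertex that splits it, and if there is none, remove any vertex. We also recover the original constants and the matching lower bound.
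\end{abstract}

\section{Introduction}

Many NP-hard graph problems become polynomial when the input is restricted to a well-behaved class. Width parameters explain such results in two steps. First one finds a decomposition of the input whose cuts are simple, and then one solves the problem by dynamic programming along these cuts. Belmonte and Vatshelle \cite{BV10} carried out both steps for boolean-width \cite{BTV11} on a long list of classes. We give a new proof of their theorem, in the following form.

\begin{thm}\label{main}
Fix $k\ge1$, and let $G$ be a graph on $n\ge2$ vertices from one of the following classes.
\begin{center}
\begin{tabular}{l|c}
class & $w$\\ \hline
interval, permutation, convex & $1$\\
circular arc, circular permutation & $2$\\
$k$-trapezoid, Dilworth $k$, complement of $k$-degenerate & $k$\\
circular $k$-trapezoid & $2k$
\end{tabular}
\end{center}
\begin{enumerate}
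\item[(i)] A decomposition of $G$ of boolean-width $O(\log n)$ can be found in polynomial time. The input is the graph alone, except in the last row, where a model is given.
\item[(ii)] On the same inputs, every $D_q$-problem, weighted or not, can be solved in polynomial time.
\item[(iii)] $G$ has a caterpillar decomposition of boolean-width at most $w\log n$, which can be found in polynomial time from a model. Dilworth $k$ graphs and complements of $k$-degenerate graphs need no model.
\end{enumerate}
\end{thm}

The simplest earlier proof that we know is in the journal version \cite{BV13}. It bounds the induced matchings across cuts, that is, the parameter now called mim-width \cite{Vat12}, and then applies the algorithm of \cite{BTV13}. As in \cite{BV10}, the decompositions of the geometric classes are read off a model, and the hard part of (i) and (ii) is to compute that model. This takes consecutive-ones testing \cite{BL76} and the recognition algorithms for permutation graphs \cite{MS99}, trapezoid graphs \cite{MS94}, circular permutation graphs \cite{Sri96} and circular arc graphs \cite{Tuc80}. Kang, Kwon, Str{\o}mme and Telle \cite{KKST17} showed that a co-comparability ordering can replace the model for certain co-comparability graphs. This covers $k$-trapezoid graphs, but needs a transitive orientation algorithm.

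Our proof replaces all of these algorithms by the two-line procedure of Section~\ref{trap}. The procedure never finds a model or an orientation, and all its choices are arbitrary. The model appears only in the analysis, which shows that every set produced consists of two convex pieces of a hidden partial order. Convex, circular arc and circular permutation graphs reduce to this case directly. The price is a larger constant in the $O(\log n)$, and so a higher degree in the running time of (ii). When a model is at hand, sorting it gives the constants in (iii).

Splitting by outside vertices is the standard vertex partitioning step of modular decomposition; see \cite{HP10}. McConnell and Spinrad \cite{MS99} use its compatibility with a partial order to compute transitive orientations. Our contribution is the observation that its recursion tree, started anywhere, is already a good decomposition, and that this suffices for the classes above. Lemma~\ref{count} is from \cite{BV10,BV13}, Lemma~\ref{ineq} is the familiar covering by chain graphs (see \cite{Yan82,BC26}), and Section~\ref{dp} is a compact form of the algorithm of \cite{ABRRTV10,BTV13}. We include their proofs.

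\section{Framework}

Let $G$ be a graph with vertex set $V$ and $n=|V|\ge2$. For $A\subseteq V$ we write $\ov A=V\setminus A$. Logarithms have base $2$.

\begin{defi}
A \emph{decomposition} splits $V$ recursively into two non-empty parts until only singletons remain. Its \emph{cuts} are the pairs $(Z,\ov Z)$ where $Z\ne V$ is one of the parts. The \emph{caterpillar decomposition} of an ordering of $V$ has the prefixes and the singletons as its parts.
\end{defi}

Suppressing the root of the recursion tree gives a decomposition tree in the usual sense.

\begin{defi}
Fix an integer $d\ge1$. For $S\subseteq V$, let $\tau(S)$ be the vector indexed by $V$ whose entry at $v$ is $\min(d,|N(v)\cap S|)$. Put
\[
T_d(A)=\{\tau(S)|_{\ov A}: S\subseteq A\}.
\]
The \emph{boolean-width} of a decomposition is the maximum of $\log|T_1(Z)|$ over its cuts. The boolean-width of $G$ is the minimum over all decompositions.
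\end{defi}

Thus $|T_1(Z)|$ counts the sets $N(S)\cap\ov Z$ with $S\subseteq Z$. This number is the same for both sides of a cut \cite{Kim82}.

\begin{defi}
For disjoint $A,B\subseteq V$, let $\mim(A,B)$ be the largest $t$ for which there are $x_1,\dots,x_t\in A$ and $y_1,\dots,y_t\in B$ with $x_i$ adjacent to $y_j$ exactly when $i=j$. We call these edges an \emph{induced matching} between $A$ and $B$. The \emph{mim-width} of a decomposition is the maximum of $\mim(Z,\ov Z)$ over its cuts.
\end{defi}

The function $\mim$ is symmetric, and it is monotone and subadditive in each argument. For fixed $w$, brute force tests in polynomial time whether a decomposition has mim-width at most $w$.

\begin{lem}\label{count}
If $\mim(A,\ov A)\le w$, then every vector in $T_d(A)$ comes from a set of at most $dw$ vertices, and so $|T_d(A)|\le n^{dw}$. In particular, a decomposition of mim-width $w$ has boolean-width at most $w\log n$.
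\end{lem}

\begin{proof}
Let $S\subseteq A$, and let $R_1\subseteq S$ be minimal with the same neighbours in $\ov A$ as $S$. Every vertex of $R_1$ has a neighbour in $\ov A$ that no other vertex of $R_1$ has, so $|R_1|\le w$. Choose $R_2$ in the same way for $S\setminus R_1$, and continue up to $R_d$. Let $R$ be the union. A vertex of $\ov A$ with a neighbour in $S\setminus R$ has one in each $R_i$. Hence $\tau(R)$ and $\tau(S)$ agree on $\ov A$. For $A\neq V$ there are at most $(|A|+1)^{dw}\le n^{dw}$ choices of $R$, and $T_d(V)$ has one element.
\end{proof}

A relation between $A$ and $B$ is \emph{given by $k$ inequalities} if there are vectors $a(x),b(y)\in\mathbb R^k$ such that $x\in A$ is related to $y\in B$ exactly when $a(x)<b(y)$ in all $k$ coordinates.

\begin{lem}\label{ineq}
If non-adjacency between $A$ and $B$ is given by $k$ inequalities, then $\mim(A,B)\le k$.
\end{lem}

\begin{proof}
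Every edge violates one of the inequalities. If two edges $xy$ and $x'y'$ of an induced matching violated the same one, then in that coordinate $b(y)\le a(x)<b(y')\le a(x')<b(y)$.
\end{proof}

\section{Upper Bounds on Boolean-width}\label{upper}

In Sections \ref{trap}--\ref{easy} we find, for each class, a decomposition of bounded mim-width in polynomial time. By Lemma~\ref{count} this proves Theorem~\ref{main}(i). Section~\ref{const} proves (iii) and is not needed for (i) or (ii).

\subsection{$k$-Trapezoid graphs}\label{trap}

\begin{defi}
A \emph{$k$-trapezoid} $x$ consists of an interval $[l_i(x),r_i(x)]$ on each of $k$ parallel lines, together with the convex hulls of the intervals on consecutive lines. A \emph{$k$-trapezoid graph} is an intersection graph of $k$-trapezoids.
\end{defi}

Interval graphs are the case $k=1$ and trapezoid graphs the case $k=2$. Permutation graphs are the case $k=2$ in which the intervals on each line are distinct points. Write $x\prec y$ if $r_i(x)<l_i(y)$ for all $i$. Two $k$-trapezoids are disjoint exactly when $x\prec y$ or $y\prec x$, so a $k$-trapezoid graph has the following property.

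\begin{defi}
A graph is \emph{$k$-ordered} if there is a strict partial order $\prec$ on its vertices, given by $k$ inequalities, such that two distinct vertices are non-adjacent exactly when they are comparable.
\end{defi}

Induced subgraphs of $k$-ordered graphs are $k$-ordered. The procedure \textsc{Split} starts with $V$ and divides every part $Z$ with $|Z|\ge2$ as follows.
\begin{enumerate}
\item If some $p\notin Z$ has both a neighbour and a non-neighbour in $Z$, take any such \emph{pivot} $p$ and split $Z$ into $Z\cap N(p)$ and $Z\setminus N(p)$.
\item Otherwise take any $v\in Z$ and split $Z$ into $\{v\}$ and $Z\setminus\{v\}$.
\end{enumerate}

\begin{thm}\label{split}
On a $k$-ordered graph, \textsc{Split} returns a decomposition of mim-width at most $4k$.
\end{thm}

\begin{proof}
Call a set $S$ \emph{solid} if it is convex in the order: $x\prec y\prec z$ and $x,z\in S$ imply $y\in S$. A vertex $p$ outside a solid set $S$ cannot be above one vertex of $S$ and below another. Hence
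\[
S\setminus N(p)=\{z\in S: z\prec p\}\qquad\text{or}\qquad S\setminus N(p)=\{z\in S: p\prec z\}.
\]
This has two consequences. By transitivity, $S\setminus N(p)$ and $S\cap N(p)$ are again solid. By Lemma~\ref{ineq}, applied to each of the two kinds of vertices $p$, we have $\mim(S,\ov S)\le2k$.

Let $Z$ be a part with $|Z|\ge 2$ and $Z\ne V$. Let $M$ be the smallest part properly containing $Z$ at which rule~2 was used; it exists because rule~2 is used at $V$. Then $Z$ arises from some $M\setminus\{v\}$ by rule~1 alone. Every vertex outside $M$ is adjacent to all or none of $M$. So the pivots in these steps lie in $M$, and so does every induced matching of two or more edges between $Z$ and $\ov Z$. We may therefore work in $G[M]$.

In a linear extension of $\prec$ on $M$, the vertices before $v$ form a solid set, and so do those after $v$. Thus $M\setminus\{v\}$ is a union of two solid sets. Rule~1 preserves this property, as its pivot lies outside both. So $Z$ is a union of two solid sets, and $\mim(Z,\ov Z)\le2k+2k$.
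\end{proof}

\subsection{Convex graphs}

\begin{defi}
A bipartite graph is \emph{convex} if its sides can be named $X$ and $Y$, and $X$ can be numbered $1,\dots,|X|$, so that $N(y)$ is an interval for every $y\in Y$.
\end{defi}

\begin{thm}
A decomposition of mim-width at most $8$ of a convex graph $G$ can be found in polynomial time.
\end{thm}

\begin{proof}
Components can be decomposed separately, so let $G$ be connected. Form $H$ by joining every two vertices of $Y$ that have a common neighbour. Then $H$ is the interval graph of the points of $X$ and the intervals $N(y)$, and \textsc{Split} decomposes it with mim-width at most $4$. Since $G$ and $H$ agree between $X$ and $Y$, every cut satisfies in $G$
\[
\mim(Z,\ov Z)\le\mim(Z\cap X,\ov Z\cap Y)+\mim(Z\cap Y,\ov Z\cap X)\le4+4.
\]
We try both sides as $Y$ and keep a decomposition that meets this bound.
\end{proof}

\subsection{Circular $k$-trapezoid graphs}

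\begin{defi}
\emph{Circular $k$-trapezoid graphs} are defined with $k$ concentric circles in place of the lines, and proper arcs in place of the intervals. Unroll the circles so that a full turn becomes translation by $1$. A vertex is then represented by a $k$-trapezoid $x$ and its translates $x+m$ for $m\in\mathbb Z$, which we call its \emph{copies}. We have $x\prec x+1$, and two vertices are adjacent when two of their copies meet.
\end{defi}

Distinct vertices $x,y$ are non-adjacent when every copy of $x$ lies to the left or to the right of $y$, that is, when
\begin{equation}\label{gap}
x+m\prec y\prec x+m+1\quad\text{for some }m\in\mathbb Z.
\end{equation}
Once a copy of each vertex is chosen, we write $x\sqsubset y$ for $x\prec y\prec x+1$. This relation is given by the $2k$ inequalities $r_i(x)<l_i(y)$ and $-l_i(x)-1<-r_i(y)$.

\begin{thm}\label{circ}
From a circular $k$-trapezoid model one can find a caterpillar decomposition of mim-width at most $2k$ in polynomial time.
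\end{thm}

\begin{proof}
Choose the copies with $l_1\in[0,1)$ and sort them by $l_1$. Condition \eqref{gap} implies $m<l_1(y)-l_1(x)<m+1$, which forces $m=0$ if $x$ precedes $y$. So such vertices are non-adjacent exactly when $x\sqsubset y$, and Lemma~\ref{ineq} applies to every prefix.
\end{proof}

\subsection{Circular arc and circular permutation graphs}

\begin{defi}
\emph{Circular arc graphs} are the circular $1$-trapezoid graphs. A \emph{circular permutation graph} is an intersection graph of curves joining two concentric circles, any two of which are disjoint or meet in a single crossing.
\end{defi}

Two unrolled curves cross exactly when their ends are in opposite orders. So a circular permutation model is a circular $2$-trapezoid model whose arcs are distinct points, and in which each copy meets at most one copy of any other vertex.

We cut these graphs into two halves to which Theorem~\ref{split} applies. Related reductions to the linear case appear in \cite{RU82,Spi88}.

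\begin{thm}\label{halves}
Let $G$ be a circular arc graph ($k=1$) or a circular permutation graph ($k=2$). Let $v$ be a vertex of minimum degree and $A=N[v]$. Then $G[A]$ and $G[\ov A]$ are $2k$-ordered, and $\mim(A,\ov A)\le2k$. Hence running \textsc{Split} separately on $G[A]$ and $G[\ov A]$ gives a decomposition of $G$ of mim-width at most $10k$.
\end{thm}

\begin{proof}
Fix a copy of $v$, and for each vertex $x$ choose the leftmost copy with $x\not\prec v$. Then $x\prec v+1$, so $x\in\ov A$ exactly when $v\prec x$, and the chosen copies of the vertices in $A$ meet $v$. We never have $x+1\prec y$, since this would give $x\prec y-1\prec v$. Thus $m\in\{0,-1\}$ in \eqref{gap}, and $x,y$ are non-adjacent exactly when $x\sqsubset y$ or $y\sqsubset x$. For $x\in A$ and $y\in\ov A$ the second option would give $v\prec y\prec x$, so Lemma~\ref{ineq} yields $\mim(A,\ov A)\le2k$.

It remains to check that $\sqsubset$ is transitive on each half. Let $x\sqsubset y\sqsubset z$ lie in one half. Then $x\prec z$, and we need $z\prec x+1$.
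\begin{itemize}
\item In $\ov A$ we have $z\prec v+1\prec x+1$.
\item In $A$, for arcs, no such triple exists. As $x$ and $z$ meet $v$, the arc $y$ would lie inside $v$. Then $N[y]\subseteq N[v]\setminus\{x\}$, against the choice of $v$.
\item In $A$, for curves, $x$ and $z$ cross $v$. Then $x$ misses $v-1$, so $v\prec x+1$. On one line $v<x<z$, and there $z<v+1<x+1$. On the other line $z<v<x+1$, because $z$ crosses $v$.
\end{itemize}
Finally, a part $Z\subseteq A$ has $\mim(Z,\ov Z)\le\mim(Z,A\setminus Z)+\mim(A,\ov A)\le8k+2k$, and the same holds in $\ov A$.
\end{proof}

\subsection{Dilworth $k$ graphs and complements of $k$-degenerate graphs}\label{easy}

\begin{defi}
A \emph{Dilworth $k$ graph} has no $k+1$ vertices such that $N(x)\not\subseteq N[x']$ for all distinct $x,x'$ among them. A graph is the \emph{complement of a $k$-degenerate graph} if it has an ordering in which each vertex has at most $k$ later non-neighbours.
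\end{defi}

\begin{thm}\label{any}
Every decomposition has mim-width at most $k$ in the first case, and at most $k+1$ in the second.
\end{thm}

\begin{proof}
Let $x_1y_1,\dots,x_ty_t$ be an induced matching across a cut. For $i\ne j$ we have $y_i\in N(x_i)\setminus N[x_j]$, so $t\le k$ in the first case. In the second case, the earliest of the $2t$ endpoints has at least $t-1$ later non-neighbours.
\end{proof}

\subsection{The constants}\label{const}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
A singleton cut has $|T_1|\le2$, so only prefixes matter. By Lemma~\ref{count}, Theorems \ref{circ} and \ref{any} settle circular $k$-trapezoid, circular arc and Dilworth $k$ graphs. For the other geometric classes we order the vertices so that non-adjacency of a vertex $x$ to a later vertex $y$ is given by $w$ inequalities, and apply Lemmas \ref{ineq} and \ref{count}.

Sort a $k$-trapezoid model by $l_1$. Non-adjacency is then $x\prec y$, which is $k$ inequalities. For permutation graphs, and for circular permutation graphs in the order of Theorem~\ref{circ}, the inequalities on the first line always hold. This leaves one and two inequalities, respectively.

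In a convex graph, sort the points of $X$ and the intervals $N(y)$ by right endpoint, with points first in case of a tie; isolated vertices may go anywhere. A vertex of $Y$ has no later neighbour, and $x\in X$ is non-adjacent to a later $y\in Y$ exactly when $x<\min N(y)$. This is one inequality, if we set $a=0$ on $Y$ and $b=|X|+1$ on $X$.

For the complement of a $k$-degenerate graph use the defining ordering, which can be found greedily. If $A$ is a prefix with $|A|\ge2$, then $|\ov A\setminus N(S)|\le k$ for every non-empty $S\subseteq A$. So $|T_1(A)|\le1+(|\ov A|+1)^k\le n^k$.
\end{proof}

\begin{rem}
The same orderings give the bounds of \cite{BV10} in terms of the clique number $C$. For arcs, $N(S)\cap\ov A$ is the union of $\{y\in\ov A:l_1(y)\le\max_S r_1\}$ and $\{y\in\ov A:r_1(y)\ge1+\min_S l_1\}$. The first set takes at most $C$ values, as at most $C-1$ arcs of $A$ contain the first left endpoint of $\ov A$. The second takes at most $C+1$ values, as all its arcs contain the point $1$; for interval graphs it is absent. So the boolean-width is at most $\log C$ for interval graphs and at most $2\log C+2$ for circular arc graphs.
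\end{rem}

\section{Lower Bounds on Boolean-width}

This section is independent of Theorem~\ref{main}. It reproves the fact from \cite{BV10} that the logarithm cannot be removed, using essentially the same examples. Recall that rank-width measures a cut by the rank of its adjacency matrix over $GF(2)$.

Let $s\ge3$ be odd and $n=s^2$. Let $G_s$ be the graph on $\{1,\dots,n\}$ in which $i\neq j$ are adjacent when $|i-j|\le s$, and let $B_s$ keep only the edges with $i-j$ odd. Then $G_s$ is a unit interval graph and $B_s$ is convex. Also $B_s$ is a permutation graph: give $i$ the ends $(i,i+s+\frac12)$ if it is odd, and $(i+s+\frac12,i)$ if it is even.

\begin{thm}
Both $G_s$ and $B_s$ have rank-width at least $\sqrt n/6$ and boolean-width at least $\frac12\log n-\log6$.
\end{thm}

\begin{proof}
Every decomposition has a cut with at least $n/3$ vertices on each side. We find an odd $\delta\le s$ and a set $I$ of at least $s/6$ vertices on one side such that $I+\delta$ lies on the other side, and $i'+\delta-i>s$ for all $i<i'$ in $I$. The adjacency matrix between $I$ and $I+\delta$ is then triangular with unit diagonal. Its rows are independent and distinct, which gives both bounds.

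Suppose at least $s/3$ residue classes modulo $s$ meet both sides. Each contains a pair $i,i+s$ separated by the cut, and at least half of these $i$ lie on a common side. Take them as $I$, with $\delta=s$. Otherwise each side contains a whole class. As $s$ is odd, these two classes are those of $a$ and $a+\delta$ for some $a$ and some odd $\delta$ with $0<\delta<s$. Take as $I$ the first $s-1$ vertices in the class of $a$.
\end{proof}

\section{Vertex partitioning problems}\label{dp}

The following family of problems is due to Telle and Proskurowski \cite{TP97}. It includes Independent Set, Dominating Set, Perfect Code and $q$-Colouring.

\begin{defi}
Let $D_q$ be a fixed $q\times q$ matrix whose entries are finite or co-finite subsets of $\mathbb N$. The \emph{$D_q$-problem} asks for a colouring $c:V\to\{1,\dots,q\}$ such that, for all $v$ and $j$, the number of neighbours of $v$ with colour $j$ lies in $D_q[c(v),j]$. In the weighted version each pair of a vertex and a colour has a cost, and the total cost is to be minimised.
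\end{defi}

Choose $d\ge1$ so that each entry of $D_q$ contains all or none of the integers from $d$ on.

\begin{thm}\label{alg}
Given a decomposition of mim-width at most $w$, where $w\geq 1$, the weighted $D_q$-problem can be solved in time $n^{O(dqw)}$.
\end{thm}

\begin{proof}
For a colouring $c$ of a subset of $V$, let $\tau(c)$ be the $q$-tuple of the vectors $\tau(c^{-1}(j))$. Write $\oplus$ for entrywise addition truncated at $d$. Then $\tau(c\cup c')=\tau(c)\oplus\tau(c')$ for colourings of disjoint sets.

Let $Z$ be a part, $\alpha\in T_d(Z)^q$ and $\beta\in T_d(\ov Z)^q$. Here $\alpha$ records what $Z$ gives to the outside, and $\beta$ what it receives. Let $F(Z,\alpha,\beta)$ be the least cost of a colouring $c$ of $Z$ such that
\[
\tau(c)|_{\ov Z}=\alpha\qquad\text{and}\qquad(\tau(c)\oplus\beta)_j(v)\in D_q[c(v),j]\quad\text{for all }v\in Z\text{ and all }j,
\]
or $\infty$ if there is none. For $Z=V$ there is a single such value, and it is the optimum. For a singleton we try the $q$ colours. If $Z$ is split into $X$ and $Y$, then
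\[
F(Z,\alpha,\beta)=\min_{\xi,\eta}\Big(F\big(X,\xi,(\eta\oplus\beta)|_X\big)+F\big(Y,\eta,(\xi\oplus\beta)|_Y\big)\Big),
\]
where $\xi\in T_d(X)^q$ and $\eta\in T_d(Y)^q$ range over the pairs with $(\xi\oplus\eta)|_{\ov Z}=\alpha$. Indeed, a colouring $c$ of $Z$ is a pair of colourings $c_X$ and $c_Y$. With $\xi=\tau(c_X)|_{\ov X}$ and $\eta=\tau(c_Y)|_{\ov Y}$, we have $\tau(c)\oplus\beta=\tau(c_X)\oplus(\eta\oplus\beta)$ on $X$, and symmetrically on $Y$. Moreover $(\eta\oplus\beta)|_X\in T_d(\ov X)^q$, because $\ov X$ is the disjoint union of $Y$ and $\ov Z$, and likewise for $Y$.

By Lemma~\ref{count}, the sets $T_d(Z)$ and $T_d(\ov Z)$ have at most $n^{dw}$ elements and can be listed from the subsets of size at most $dw$. There are $2n-1$ parts, and the time bound follows.
\end{proof}

Together with Section~\ref{upper}, this proves Theorem~\ref{main}(ii). If every colour must be used, we try all choices of one vertex per colour and enforce the choice through the costs. The input need not be known to lie in the class: we test the mim-width of the decomposition found, and a failure shows that the graph is not in the class.

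\section{Conclusion}

To decompose the graphs considered here, it is enough that a model exists. The only class for which we still need to be given one is that of circular $k$-trapezoid graphs, as in \cite{BV10}. For these graphs our argument does not show that $\sqsubset$ is transitive on $N[v]$.

\begin{qu}
For fixed $k\ge2$, can a decomposition of bounded mim-width of a circular $k$-trapezoid graph be found in polynomial time without a model?
\end{qu}

\begin{qu}
On which other graph classes does \textsc{Split} always return a decomposition of bounded mim-width?
\end{qu}

\begin{thebibliography}{99}

\bibitem{ABRRTV10}
I.~Adler, B.-M. Bui-Xuan, Y.~Rabinovich, G.~Renault, J.~A. Telle and M.~Vatshelle.
On the boolean-width of a graph: structure and applications. In \emph{WG}, 2010.

\bibitem{BV10}
R.~Belmonte and M.~Vatshelle.
On classes of graphs with logarithmic boolean-width. arXiv:1009.0216, 2010.

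\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{BC26}
\'E.~Bonnet and Y.~Chang.
Graphs of twin-width at most 2 have bounded mim-width. arXiv:2611.39623, 2026.

\bibitem{BL76}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
\emph{J. Comput. System Sci.}, 13:335--379, 1976.

\bibitem{BTV11}
B.-M. Bui-Xuan, J.~A. Telle and M.~Vatshelle.
Boolean-width of graphs. \emph{Theoret. Comput. Sci.}, 412:5187--5204, 2011.

\bibitem{BTV13}
B.-M. Bui-Xuan, J.~A. Telle and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
\emph{Theoret. Comput. Sci.}, 511:66--76, 2013.

\bibitem{HP10}
M.~Habib and C.~Paul.
A survey on algorithmic aspects of modular decomposition. arXiv:0912.1457, 2009.

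\bibitem{KKST17}
D.~Y. Kang, O.~Kwon, T.~J.~F. Str{\o}mme and J.~A. Telle.
A width parameter useful for chordal and co-comparability graphs.
\emph{Theoret. Comput. Sci.}, 704:1--17, 2017.

\bibitem{Kim82}
K.~H. Kim. \emph{Boolean Matrix Theory and Applications}. Marcel Dekker, 1982.

\bibitem{MS94}
T.-H. Ma and J.~P. Spinrad.
On the 2-chain subgraph cover and related problems. \emph{J. Algorithms}, 17:251--268, 1994.

\bibitem{MS99}
R.~M. McConnell and J.~P. Spinrad.
Modular decomposition and transitive orientation. \emph{Discrete Math.}, 201:189--241, 1999.

\bibitem{RU82}
D.~Rotem and J.~Urrutia. Circular permutation graphs. \emph{Networks}, 12:429--437, 1982.

\bibitem{Spi88}
J.~P. Spinrad.
Circular-arc graphs with clique cover number two. \emph{J. Combin. Theory Ser. B}, 44:300--306, 1988.

\bibitem{Sri96}
R.~Sritharan.
A linear time algorithm to recognize circular permutation graphs. \emph{Networks}, 27:171--174, 1996.

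\bibitem{TP97}
J.~A. Telle and A.~Proskurowski.
Algorithms for vertex partitioning problems on partial $k$-trees.
\emph{SIAM J. Discrete Math.}, 10:529--550, 1997.

\bibitem{Tuc80}
A.~Tucker. An efficient test for circular-arc graphs. \emph{SIAM J. Comput.}, 9:1--24, 1980.

\bibitem{Vat12}
M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.

\bibitem{Yan82}
M.~Yannakakis.
The complexity of the partial order dimension problem.
\emph{SIAM J. Algebraic Discrete Methods}, 3:351--358, 1982.

\end{thebibliography}

\end{document}
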